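# The Jacobian conjecture for character varieties of surface groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the identity component of the character variety of a closed surface of genus $g\ge3$, for any connected semisimple complex group. We prove that every dominant morphism $X\to X$ is an automorphism. In particular, $X$ satisfies Miyanishi's generalized Jacobian conjecture. Along the way we show that, for an affine variety with a maximal logarithmic volume form, the degree of an endomorphism rescaling the form is the absolute value of the scaling factor.

## 1. Introduction

By theorems of Iitaka [Ii, Ch. 11], a dominant endomorphism of a smooth variety is an automorphism if the variety is of log general type, and is étale if its log Kodaira dimension is nonnegative. The *generalized Jacobian conjecture* of Miyanishi [Mi] asks whether an étale endomorphism of a given variety must be finite. For affine space this is Keller's problem. In log Kodaira dimension zero the answer depends on the variety: it is positive for tori, and negative for the complement of a smooth plane cubic [Mi]. In this paper we answer the question for character varieties of surface groups, in every rank.

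Let $\pi$ be the fundamental group of a closed oriented surface of genus $g$, and let $G$ be a connected semisimple group. Let $R\subset\operatorname{Hom}(\pi,G)$ be the connected component of the trivial representation, and put $X=R/\!/G$. If $G$ is simply connected, $X$ is the whole character variety.

**Theorem 1.1.** *Let $g\ge3$. Every dominant morphism $f\colon X\to X$ is an automorphism. Equivalently, every injective endomorphism of the algebra $\mathbb C[X]$ is surjective.*

Some hypothesis on $g$ is needed. For $g=1$ the power maps of a maximal torus induce endomorphisms of degree greater than one.

The closest earlier work concerns $G=\mathrm{SL}_2$. Marché and Simon [MS] computed the automorphism group of $X$, using the valuations attached to measured laminations. Whang [Wh] proved that the relative character varieties of punctured surfaces are log Calabi–Yau. Both papers rely on the basis of regular functions given by multicurves, which is special to rank one. We use no basis of functions, and we do not assume that $f$ is invertible, finite or symplectic. For other cases of Miyanishi's question, see [DP].

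The main tool is Theorem 3.1, which computes the degree of an endomorphism from its action on a logarithmic volume form. It is proved by convex geometry on the skeleton of the form, with its integral piecewise linear structure. Skeleta of volume forms go back to Kontsevich and Soibelman [KS]. The convexity of tropicalized regular functions is a theme of Gross, Hacking and Keel [GHK], and the piecewise linear map induced by a surface map preserving a logarithmic form was studied by Diller and Lin [DL]. The idea of obtaining the symplectic form of a character variety from a class in $K_2$ appears in the work of Fock and Goncharov [FG].

Section 2 collects the known results that we use. Section 3 proves the degree formula. In Section 4 we show that, for almost simple $G$, the map $f$ multiplies Goldman's form by a constant $c$. Sections 5 and 6 study $f$ along the small symplectic leaves. In Section 7 we deduce that $|c|=1$ and prove Theorem 1.1. The ground field is $\mathbb C$.

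## 2. Basic notions

### 2.1. Logarithmic forms

A regular form on a smooth variety $U$ is *logarithmic* if it has log poles on one, and hence every, snc compactification. Logarithmic forms are preserved by pullback, and by trace along finite étale maps. A regular form which is logarithmic on a dense open subset is logarithmic. By Deligne [De, 3.2], logarithmic $k$-forms are closed and map isomorphically onto $F^kH^k(U,\mathbb C)$.

**Definition 2.1.** Let $X$ be a normal affine variety of dimension $d$. Let $\widetilde X\to X$ be a resolution, and $(Y,D)$ an snc compactification of $\widetilde X$. A *maximal logarithmic volume form* on $X$ is a section $\omega\in H^0(Y,K_Y+D)$ whose $d$-fold residue is nonzero at some zero-dimensional stratum of $D$.

### 2.2. Character varieties

Except in Section 3, $X$ is the variety of Theorem 1.1 and $g\ge3$. Write $q\colon R\to X$ for the quotient map and $\mathbf 1$ for the trivial representation. If $G=\widetilde G/Z_0$ with $\widetilde G$ simply connected, then $X$ is the quotient of the $\widetilde G$-character variety by $\operatorname{Hom}(\pi,Z_0)$.

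Let $\Omega$ be Goldman's symplectic form [Go] for the Killing form $\langle\,,\rangle$. Let $X^\circ\subset X$ be the locus of irreducible representations whose stabilizer is the center of $G$.

**Theorem 2.2** ([LiJ], [HSS]). *The variety $R$ is irreducible, locally factorial, and locally a complete intersection with rational singularities. The variety $X$ has symplectic singularities. Both are smooth outside codimension $4$. If $G$ is simply connected, then $X$ is locally factorial.*

In particular, $X$ is normal and $\mathbb Q$-factorial, and $\Omega$ extends regularly to a resolution. The form $\omega=\Omega^{d/2}$, where $d=\dim X$, generates the canonical sheaf. By [Na], the singularities of $X$ are terminal.

**Theorem 2.3.** *The complement of $X^\circ$ has codimension at least $2$. If $G$ is simply connected with $s$ simple factors, then $\dim H^2(X^\circ,\mathbb C)=s$.*

*Proof.* Choose a complex structure on the surface. Nonabelian Hodge theory [Si] identifies $X$, as a topological space, with the moduli space of topologically trivial semistable Higgs bundles. The subset $X^\circ$ corresponds to the stable ones with only central automorphisms.

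Let $M^0$ be the moduli space of topologically trivial stable $G$-bundles with only central automorphisms. By [Fa, Thm. II.6], the complement of $T^*M^0$ in the Higgs moduli space has codimension at least $2$. So does the complement of the locus $M^0$ in its component of the stack $\mathrm{Bun}_G$. For simply connected $G$ this gives $H^2(X^\circ,\mathbb C)=H^2(\mathrm{Bun}_G,\mathbb C)$, which has dimension $s$ by [AB]. ∎

### 2.3. Local models and leaves

Let $\rho$ have a closed orbit, with stabilizer $Z$. Let $\mu$ be the quadratic moment map of the symplectic $Z$-module $H^1(\pi,\mathfrak g_\rho)$. Near $\rho$, the variety $R$ is modeled on $G\times^Z\mu^{-1}(0)$, and there is an isomorphism of Poisson germs
$$(X,[\rho])\simeq(\mu^{-1}(0)/\!/Z,\,0).\tag{2.1}$$
This is the theorem of Goldman and Millson [GM]. For the Poisson structure, one presents $X$ as a finite-dimensional symplectic reduction [Hu] and applies the holomorphic normal form [May].

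The variety $X$ has finitely many symplectic leaves, and its irreducible closed Poisson subvarieties are their closures [Ka]. By (2.1), the leaves are the connected components of the loci where the stabilizer has a fixed conjugacy class. Put $\mathfrak h=\mathfrak g^Z$. The leaf through $[\rho]$ has dimension
$$\dim H^1(\pi,\mathfrak h)=(2g-2)\dim\mathfrak h+2\dim\mathfrak h^\pi.\tag{2.2}$$
For instance, the point $\mathbf 1$ is a leaf.

## 3. Proof method: the degree of an endomorphism

**Theorem 3.1.** *Let $X$ be a normal affine variety with a maximal logarithmic volume form $\omega$. Let $f\colon X\to X$ be a dominant morphism with $f^*\omega=m\omega$ for some $m\in\mathbb C^*$. Then $\deg f=|m|$.*

### 3.1. The skeleton

Keep the notation of Definition 2.1. Call a zero-dimensional stratum $x$ of $D$ a *vertex* if $\operatorname{Res}_x\omega\ne0$. At each vertex fix local coordinates which are rational functions and define the branches of $D$. The monomial valuations in these coordinates form a cone $\sigma_x=\mathbb R_{>0}^d$, which we equip with Lebesgue measure.

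Let $\mathcal S\subset\bigsqcup\sigma_x$ be the set of valuations with $\mathbb Q$-linearly independent weights. It has full measure.

We need an intrinsic description of $\mathcal S$. Let $v$ be a real valuation of $\mathbb C(X)$, trivial on $\mathbb C$, of rational rank $d$. Its residue field is $\mathbb C$, its value group $\Gamma_v$ is isomorphic to $\mathbb Z^d$, and it is monomial in coordinates $t_1,\dots,t_d$ on some smooth model [JM, §3]. Choose rational functions $z_1,\dots,z_d$ whose values generate a subgroup of finite index $e$ in $\Gamma_v$, and write
$$\omega=u\;d\log z_1\wedge\dots\wedge d\log z_d.$$
Expanding in the $t_i$ shows that $\bigwedge d\log z_i$ equals $\bigwedge d\log t_i$ times a $v$-unit with residue $\pm e$. So $A(v)=v(u)$ is independent of the $z_i$. When $A(v)=0$, so is $r(v)=e\,|\bar u|$, where $\bar u\in\mathbb C^*$ is the residue of $u$.

The number $A(v)$ is the log discrepancy of $v$ for $(Y,D)$, plus the order of $\omega$ as a section of $K_Y+D$. Both terms are nonnegative. The first vanishes exactly when $v$ is monomial along a stratum of $D$ [JM, §5]. Therefore $\mathcal S$ is the set of valuations of rational rank $d$ with $A(v)=0$, and $r=|\operatorname{Res}_x\omega|$ on $\mathcal S\cap\sigma_x$.

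Below, $C_1,C_2,\dots$ are positive constants independent of $f$. Put $F(v)=v\circ f^*$ and $e(v)=[\Gamma_v:\Gamma_{F(v)}]$.

**Lemma 3.2.** *One has $F^{-1}(\mathcal S)=\mathcal S$. For $v,w\in\mathcal S$,*
$$\sum_{F(v')=w}e(v')=\deg f,\qquad C_1^{-1}|m|\le e(v)\le C_1|m|.$$
*Near $v$, the map $F\colon\mathcal S\to\mathcal S$ is given by an integer matrix of determinant $\pm e(v)$.*

*Proof.* Rational rank is unchanged in finite extensions. Choose $z_i$ whose values are a basis of $\Gamma_{F(v)}$, and pull back the above expression for $\omega$. This gives $A(v)=A(F(v))$. When both vanish, it gives
$$|m|\,r(v)=e(v)\,r(F(v)).$$
Since $r$ takes finitely many values on $\mathcal S$, the bounds on $e(v)$ follow. The sum formula is the fundamental equality for extensions of a valuation: the residue fields are $\mathbb C$, and there is no defect in characteristic zero.

Suppose that $F(v)\in\sigma_y$, and let $z_i$ be the coordinates at $y$. The weights of $v$ are independent, so for each nonzero rational function $a$ the map $v'\mapsto v'(a)$ is integral linear near $v$. Applying this to the pullbacks of generators of the ideal of $y$ in an affine chart, we see that $F(v')$ is centered at $y$ for $v'$ near $v$. Its weights are the numbers $v'(f^*z_i)$. At $v'=v$ they generate a subgroup of index $e(v)$ in $\Gamma_v$, which proves the last claim. ∎

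### 3.2. Proof of Theorem 3.1

Choose nonzero generators $a_1,\dots,a_n$ of $\mathbb C[X]$, enough of them that every chosen coordinate at every vertex is a ratio of two of them. A regular function $a\neq0$ on $X$ has poles only along $D$. Hence $v\mapsto-v(a)$ is convex and piecewise linear on each $\sigma_x$. Let
$$E=\{v\in\mathcal S:\ -v(a_i)\le1\text{ for all }i\}.$$
This set has positive volume.

A nonzero valuation in the closure of $\sigma_x$ is centered in $D$, so it has no center on $X$, and it is negative on some $a_i$. By homogeneity and compactness, $E$ is bounded. Thus $|v(a_i)|\le C_2$ on $E$.

We estimate the volume of $F^{-1}(E)$ in two ways. By Lemma 3.2 and change of variables, this volume is finite and
$$\operatorname{vol}F^{-1}(E)=\int_E\ \sum_{F(v)=w}\frac1{e(v)}\ dw\ \ge\ \frac{\deg f}{C_1^2|m|^2}\operatorname{vol}E.\tag{3.1}$$

For the upper bound, fix a vertex $x$ and put $\psi_i(v)=-v(f^*a_i)$ on $\sigma_x$. Since $f$ is a morphism, these functions are convex. Hence
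$$P=\{v\in\sigma_x:\ \psi_i(v)\le1\text{ for all }i\}$$
is convex. It agrees with $F^{-1}(E)\cap\sigma_x$ up to a null set. It has finite positive volume, so it is bounded. By continuity, $|\psi_i|\le C_2$ on $P$.

By John's theorem, the closure of $P$ contains an ellipsoid $\mathcal E$ of volume at least $d^{-d}\operatorname{vol}P$. Pick $v\in\mathcal S$ in the concentric ellipsoid of half the size. A convex function bounded in absolute value by $C_2$ on the unit ball has gradient of norm at most $4C_2$ on the half ball. Transporting this statement to $\mathcal E$, we get
$$\bigl|\det\bigl(\nabla\psi_{i_1}(v),\dots,\nabla\psi_{i_d}(v)\bigr)\bigr|\le\frac{C_3}{\operatorname{vol}P}\tag{3.2}$$
for all indices $i_1,\dots,i_d$.

On the other hand, the gradients of the functions $w\mapsto w(a_i)$ at $F(v)$ are integer vectors, and their differences include the standard basis. So some $d$ of them have determinant at least $1$ in absolute value. For these indices, the chain rule and Lemma 3.2 show that the left side of (3.2) is at least $e(v)\ge|m|/C_1$. Thus $\operatorname{vol}P\le C_1C_3/|m|$.

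Sum over the vertices and compare with (3.1). This gives $\deg f\le C_4|m|$. Lemma 3.2 also gives $\deg f\ge|m|/C_1$. Now apply both inequalities to the iterates $f^j$, take $j$-th roots, and let $j\to\infty$. ∎

## 4. The Goldman form

We return to character varieties.

**Proposition 4.1.** *The form $\Omega$ is logarithmic on a resolution of $X$, and $\omega=\Omega^{d/2}$ is a maximal logarithmic volume form.*

*Proof.* Let $K$ be the function field of $\operatorname{Hom}(\pi,\widetilde G)$. The formula
$$\kappa(a,b)=\langle a^{-1}da\wedge db\,b^{-1}\rangle$$
defines a $2$-cocycle on $\widetilde G(K)$ with values in the trivial module $\Omega^2_{K/\mathbb C}$. Up to a rational constant, the pullback of $\Omega$ is the value of $\kappa$ on the image of the fundamental class under the tautological representation $\pi\to\widetilde G(K)$. This is the cup product definition of $\Omega$; see [Go], [Kar].

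Let $T\subset\widetilde G$ be a maximal torus. By Matsumoto's theorem [Mat], $H_2(\widetilde G(K),\mathbb Q)$ is spanned by Steinberg symbols, and it is the image of $H_2(T(K),\mathbb Q)$. For factors of type $C_n$, including $A_1$, this uses that $-1$ is a square in $K$, so that the symplectic and ordinary $K_2$ agree rationally.

On $T(K)$, the values of $\kappa$ are rational combinations of forms $d\log a\wedge d\log b$. So the pullback of $\Omega$ is such a combination.

Restrict this identity to a general subvariety which is generically finite over $X$, and take the trace. We find that $\Omega$ is logarithmic on a dense smooth open set $U\subset X$, with class in $(2\pi i)^2H^2(U,\mathbb Q)$. Being regular on a resolution, it is logarithmic there, and so is $\omega$.

The class of $\omega$ on $U$ is nonzero and lies in $F^d\cap\overline{F^d}$. This subspace meets $W_{2d-1}$ trivially. If all $d$-fold residues of $\omega$ vanished, its class would lie in $W_{2d-1}$. Hence $\omega$ is maximal. ∎

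The same proof applies to the summands $\Omega_1,\dots,\Omega_s$ of $\Omega$ attached to the simple factors of $\mathfrak g$. By Theorem 2.3, applied to $\widetilde G$, they form a basis of the logarithmic $2$-forms on $X^{\rm reg}$.

Let $f\colon X\to X$ be dominant. The form $f^*\Omega_i$ is logarithmic on a dense open set. It is also regular on $X^{\rm reg}$, because $f$ lifts in codimension one to a resolution of the target. Thus
$$f^*\Omega_i\in\operatorname{span}(\Omega_1,\dots,\Omega_s).\tag{4.1}$$

*From here until the last step of Section 7, $G$ is almost simple and $f\colon X\to X$ is dominant.*

Then $f^*\Omega=c\,\Omega$ for some $c\in\mathbb C^*$, and
$$f^*\omega=c^{d/2}\omega,\qquad\{f^*a,f^*b\}=c\,f^*\{a,b\}.\tag{4.2}$$
Write $A_X$ for the log discrepancy function of $X$.

**Corollary 4.2.**

1. *The closure of the image of a leaf is the closure of a leaf.*
2. *For a divisorial valuation $v$ centered on $X$, one has $A_X(v\circ f^*)=A_X(v)$.*
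3. *The preimage of a closed set of codimension at least $2$ has codimension at least $2$.*

*Proof.* By (4.2), the preimage of a Poisson prime ideal under $f^*$ is a Poisson prime ideal. This gives (1). Part (2) is the ramification formula, since $\omega$ generates $K_X$ and $f$ rescales it.

For (3), let $v$ be the valuation of a prime divisor on $X$. Then $v\circ f^*=e\operatorname{ord}_{E'}$ for a divisor $E'$ over $X$, and $A_X(\operatorname{ord}_{E'})=1/e\le1$. Since $X$ is terminal, $E'$ is a divisor on $X$. ∎

## 5. Leaves of dimension $2g$

### 5.1. Parametrization by a torus

Let $B^\circ$ be a leaf of dimension $2g$, with closure $B$. Choose $\rho$ with closed orbit and $[\rho]\in B^\circ$, and let $Z$ be its stabilizer. Since $g\ge3$, formula (2.2) forces $\dim\mathfrak h=1$ and $\mathfrak h^\pi=\mathfrak h$.

The centralizer of $Z$ is reductive and contains $\rho(\pi)$. Its identity component is therefore a torus $S\simeq\mathbb G_m$ which commutes with $\rho(\pi)$. In particular, $S$ is central in $Z$. Put
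$$\mathbb T=\operatorname{Hom}(\pi,S)\simeq\mathbb G_m^{2g},\qquad p\colon\mathbb T\to X,\quad\chi\mapsto[\rho\chi].$$

**Lemma 5.1.** *The map $p$ is finite with image $B$, and the complement of $\mathbb T^\circ=p^{-1}(B^\circ)$ is finite. The symplectic form of $B^\circ$ pulls back to a translation-invariant symplectic form on $\mathbb T$. The normalization of $B$ is $\mathbb T/\Gamma$, where $\Gamma$ is a finite group of maps of the form $\chi\mapsto\chi^{\pm1}\chi_1$.*

*Proof.* The subgroup $\rho^{-1}(S)$ has finite index in $\pi$. For $\gamma$ in this subgroup, the eigenvalues of $\operatorname{Ad}(\rho\chi)(\gamma)$ are integral over $\mathbb C[X]$. So $p$ is finite.

Each $\rho\chi$ has image in the reductive group $S\rho(\pi)$, whose identity component is $S$, and so has a closed orbit. For all but countably many $\chi$ this image is infinite, and hence Zariski dense in $S\rho(\pi)$. The stabilizer is then exactly $Z$. It follows that $p(\mathbb T)=B$. The closed set $\mathbb T\setminus\mathbb T^\circ$ is countable, hence finite. The pulled-back form is the cup product on $H^1(\pi,\mathbb C)\otimes\mathfrak h$.

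Suppose that an element of $G$ conjugates $\rho\chi$ to $\rho\chi'$, both with infinite image. It normalizes $S$, so it carries $\rho\chi\psi$ to $\rho\chi'\psi^{\pm1}$ for all $\psi\in\mathbb T$. Thus the general fibers of $p$ are the orbits of a group $\Gamma$ of the stated form. ∎

**Example 5.2.** Let $S$ be the connected center of a maximal proper Levi subgroup. The image of $\operatorname{Hom}(\pi,S)$ in $X$ is the closure $B_0$ of a leaf of dimension $2g$. It contains $\mathbf 1$.

**Lemma 5.3.** *The closure of $f(B)$ is again the closure of a leaf of dimension $2g$.*

*Proof.* By Corollary 4.2, only the dimension is in question. Kebekus [Ke] constructed functorial pullbacks of reflexive forms for arbitrary morphisms between klt varieties, compatible with the pullback of Kähler differentials. Both $R$ and $X$ are klt.

The formula for $\kappa$ represents $q^*\Omega$ by a Kähler differential on $R$, and $p$ factors through $R$. So $p^*\Omega$ is the symplectic form of Lemma 5.1. Hence $(fp)^*\Omega=c\,p^*\Omega$ is nondegenerate, and $fp$ is generically finite. ∎

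### 5.2. The transverse Lie algebra

Let $I$ be the ideal of $B$. On $B^\circ$, the Poisson bracket makes $I/I^2$ a bundle of Lie algebras. Let $\mathfrak s$ be its quotient by the fiberwise solvable radical. Let $\mathcal L$ be the reflexive extension of $p^*\mathfrak s$ from $\mathbb T^\circ$ to $\mathbb T$.

We compute $\mathfrak s$ from (2.1). Decompose
$$\mathfrak g_\rho=\bigoplus_\tau\tau\otimes M_\tau,$$
where $\tau$ runs through the irreducible $Z$-modules and the $M_\tau$ are semisimple $\pi$-modules. Let $k_\tau$ be the weight of $S$ on $\tau$. The spaces
$$\mathcal H_{\tau,\chi}=H^1(\pi,M_\tau\otimes\chi^{k_\tau})$$
form a vector bundle $\mathcal H_\tau$ on $\mathbb T^\circ$.

The slice transverse to the leaf at $p(\chi)$ is the symplectic reduction by $Z$ of $V=\bigoplus_{\tau\ne1}\tau\otimes\mathcal H_{\tau,\chi}$. Its ring of functions is graded, has nothing in degree $1$, and has a bracket of degree $-2$. The fiber of $I/I^2$ is the cotangent space of this slice at its vertex. The part of degree at least $3$ is a nilpotent ideal. The part of degree $2$ is the quotient of the reductive Lie algebra $\mathfrak{sp}(V)^Z$ by the invariant components of the moment map, which are central. Therefore
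$$\mathfrak s_{p(\chi)}=[\mathfrak{sp}(V)^Z,\mathfrak{sp}(V)^Z].$$
This identification is algebraic in $\chi$, since it is obtained by taking the quadratic term at $\rho\chi$ of the pullback of a function to $R$.

If $k_\tau\ne0$, then $\tau$ is not self-dual, and the pair $\tau,\tau^\vee$ contributes the factor $\mathfrak{gl}(\mathcal H_{\tau,\chi})$ to $\mathfrak{sp}(V)^Z$. Thus
$$\mathfrak{sl}(\mathcal H_\tau)\text{ is a direct summand of }p^*\mathfrak s\text{ whenever }k_\tau\ne0.\tag{5.1}$$

**Proposition 5.4.** *Let $\chi_0\in\mathbb T$, and let $Z'$ be the identity component of the stabilizer of $\rho\chi_0$. If $\mathfrak g^{Z'}=0$, then $\mathcal L$ is not locally free at $\chi_0$.*

*Proof.* The Lie algebra of $Z'$ is $H^0(\pi,\mathfrak g_{\rho\chi_0})$, and by assumption it does not commute with $\mathfrak h$. So there is a $\tau$ with $k_\tau\ne0$ such that $M_\tau\otimes\chi_0^{k_\tau}$ has nonzero invariants. By semisimplicity, it has nonzero coinvariants too.

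The standard cell decomposition of the surface gives a complex of trivial bundles
$$\mathcal C^0\to\mathcal C^1\to\mathcal C^2$$
on $\mathbb T$ which computes $H^*(\pi,M_\tau\otimes\chi^{k_\tau})$. The groups $H^0$ and $H^2$ vanish for all but finitely many $\chi$. Let $\Delta$ be a small polydisc around $\chi_0$, and put $\Delta^*=\Delta\setminus\{\chi_0\}$. On $\Delta^*$ we have exact sequences
$$0\to\mathcal K\to\mathcal C^1\to\mathcal C^2\to0,\qquad0\to\mathcal C^0\to\mathcal K\to\mathcal H_\tau\to0.$$
Since $\dim\Delta\ge3$, functions on $\Delta^*$ extend to $\Delta$ and $H^1(\Delta^*,\mathcal O)=0$. The map $\mathcal C^1\to\mathcal C^2$ is not surjective at $\chi_0$. So the first sequence gives $H^1(\Delta^*,\mathcal K)\ne0$, and the second gives $H^1(\Delta^*,\mathcal H_\tau)\ne0$.

Suppose that $\mathcal L$ is locally free at $\chi_0$. By (5.1), $\operatorname{End}\mathcal H_\tau$ then extends to a locally free sheaf of algebras on $\Delta$. The locus where such an algebra is not Azumaya is cut out by one determinant, and here it is contained in a point. So it is empty, and after shrinking $\Delta$ we have a matrix algebra.

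Its matrix units split $\mathcal H_\tau$ into line bundles on $\Delta^*$. These are trivial, again because $\dim\Delta\ge3$. This contradicts $H^1(\Delta^*,\mathcal H_\tau)\ne0$. ∎

## 6. Zero-dimensional leaves

### 6.1. The image of the trivial representation

**Lemma 6.1.** *Let $\mathcal O'$ be a normal domain, finite over $\widehat{\mathcal O}_{X,\mathbf 1}$ and étale over it in codimension one. Then $\mathcal O'=\widehat{\mathcal O}_{X,\mathbf 1}$.*

*Proof.* We first check that $q^{-1}(\operatorname{Sing}X)$ contains no prime divisor through $\mathbf 1$. Such a divisor would be $G$-stable and Cartier. Let $J$ be its ideal. The $G$-module $J/\mathfrak m_{\mathbf 1}J$ is one-dimensional, hence trivial, so $J$ is generated near $\mathbf 1$ by an invariant function $h$.

The other components of $\{h=0\}\subset R$ are closed, $G$-stable and miss $\mathbf 1$, so their images miss $\mathbf 1\in X$. Hence the image of our divisor contains the hypersurface $\{h=0\}\subset X$ near $\mathbf 1$. This is impossible, since $X$ is normal.

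By purity, the cover defined by $\mathcal O'$ is étale over $X^{\rm reg}$. Its pullback to $\operatorname{Spec}\widehat{\mathcal O}_{R,\mathbf 1}$ is therefore étale outside codimension $2$. Purity holds for regular local rings of dimension at least $2$, and for complete intersections of dimension at least $3$ [SGA2, X.3.4]. So by Theorem 2.2 the pulled-back cover extends to an étale cover, which is trivial. We obtain a homomorphism $\mathcal O'\to\widehat{\mathcal O}_{R,\mathbf 1}$ over $\widehat{\mathcal O}_{X,\mathbf 1}$.

Its image is algebraic over the invariants, so it is killed by $\mathfrak g$. Thus it lies in $(\widehat{\mathcal O}_{R,\mathbf 1})^G=\widehat{\mathcal O}_{X,\mathbf 1}$. A finite extension of domains which admits a retraction is trivial. ∎

**Proposition 6.2.** *Let $\rho$ be a representation with closed orbit over $f(\mathbf 1)$, and let $Z'$ be the identity component of its stabilizer. Then $\mathfrak g^{Z'}=0$.*

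*Proof.* In the model (2.1), consider the finite cover $W=\mu^{-1}(0)/\!/Z'$ of the germ of $X$ at $f(\mathbf 1)$. It is étale over $X^\circ$. By Theorem 2.3 and Corollary 4.2(3), its pullback to the germ of $X$ at $\mathbf 1$ is étale in codimension one.

By Lemma 6.1, $f^*$ extends to a local homomorphism $\widehat{\mathcal O}_{W,0}\to\widehat{\mathcal O}_{X,\mathbf 1}$. Derivations extend uniquely along étale maps, so this extension satisfies the bracket identity in (4.2).

Since $\mathbf 1$ is a leaf, all Poisson brackets vanish at $\mathbf 1$. Hence all brackets vanish at $0\in W$. But the linear functions on the symplectic space $H^1(\pi,\mathfrak g^{Z'})$ are functions on $W$ with constant brackets. So this space is zero. Its dimension is at least $(2g-2)\dim\mathfrak g^{Z'}$, which proves the claim. ∎

### 6.2. Fixed points

**Lemma 6.3.** *If $f(o)=o$, then $f$ is étale at $o$.*

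*Proof.* Let $\mathfrak m$ be the maximal ideal at $o$, and $\operatorname{ord}$ the $\mathfrak m$-adic order. The Izumi inequality for klt singularities [LiC, Thm. 3.1] gives a constant $C$ such that
$$w(h)\le C\,A_X(w)\operatorname{ord}(h)$$
for all valuations $w$ centered at $o$ and all $h\in\mathcal O_{X,o}$.

Fix an integer-valued divisorial valuation $v$ centered at $o$, and take $w=v\circ(f^j)^*$. By Corollary 4.2(2),
$$\operatorname{ord}\bigl((f^j)^*h\bigr)\le C'\operatorname{ord}(h)\quad\text{for all }j,\qquad C'=C\,A_X(v).$$

Suppose that $f^*$ is not injective on $\mathfrak m/\mathfrak m^2$, and choose $k>\max(C',2)$. The generalized kernel of $f^*$ on $\mathfrak m/\mathfrak m^k$ surjects onto the one on $\mathfrak m/\mathfrak m^2$. So there is an $h$ of order $1$ with $(f^j)^*h\in\mathfrak m^k$ for large $j$, a contradiction. Thus $f^*$ is bijective on $\mathfrak m/\mathfrak m^2$, and hence on the completed local ring. ∎

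**Corollary 6.4.** *Let $B^\circ$ be a leaf whose closure $B$ is mapped dominantly to itself and contains a fixed point of $f$. Then $f\colon X\to X$ is étale at every point of $U=B^\circ\cap f^{-1}(B^\circ)$.*

*Proof.* The set $U$ is connected, and by Lemma 6.3 the map $f$ is étale at its general point. By (4.2), the Hamiltonian flow of $f^*a$ is carried by $f$ to the Hamiltonian flow of $ca$. So the étale locus is invariant under the local analytic flows of the functions $f^*a$.

The map $U\to B^\circ$ rescales the symplectic form of the leaf, so it is étale. Hence these flows span the tangent space of $U$ at every point. Their orbits are open, so they act transitively on $U$. ∎

## 7. Proof of the main theorem

**Proposition 7.1.** *The constant $c$ in (4.2) satisfies $|c|=1$.*

*Proof.* Start with $B_0\ni\mathbf 1$ from Example 5.2. Put $B_j=\overline{f^j(B_0)}$ and $o_j=f^j(\mathbf 1)$. By Lemma 5.3, each $B_j$ is the closure of a leaf of dimension $2g$. By Corollary 4.2, each $o_j\in B_j$ is a leaf. There are finitely many such pairs, so some pair $(B,o)=(B_j,o_j)$ with $j\ge1$ is periodic.

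Use the notation of Section 5 for $B$, and let $\Sigma\subset\mathbb T$ be the finite set where $\mathcal L$ is not locally free. Proposition 6.2, applied to $f^j$, and Proposition 5.4 show that $\Sigma$ is nonempty. Now replace $f$ by an iterate which fixes $o$ and preserves $B$. This replaces $c$ by a power.

Let $f_B$ be the induced endomorphism of the normalization $\mathbb T/\Gamma$, and write $p$ also for the quotient map. The singularities of $\mathbb T/\Gamma$ are of type $\mathbb C^{2g}/\pm1$, so they are isolated and terminal, and $p$ is étale over the smooth locus. The map $f_Bp$ pulls back a generator of the canonical sheaf to a nowhere vanishing form. As in Corollary 4.2(3), it sends no divisor to a singular point.

Pull back the cover $p$ along $f_Bp$, and normalize a dominant component. We obtain a variety $\mathbb T'$ and dominant maps
$$u,w\colon\mathbb T'\to\mathbb T,\qquad p\,w=f_B\,p\,u.$$
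The map $u$ is finite and étale in codimension one, hence étale. So $\mathbb T'$ is a torus. A dominant morphism between tori of equal dimension is a translate of an isogeny, so $w$ is finite étale as well.

Let $\nu$ be an invariant volume form on $\mathbb T$. By Lemma 5.1, $w^*\nu=c^g\,u^*\nu$. Therefore
$$\deg w=|c|^g\deg u.$$

By Corollary 6.4, $f$ is étale along $B^\circ\cap f^{-1}(B^\circ)$. There it identifies $I/I^2$ with its pullback, multiplying brackets by a constant. So it identifies $\mathfrak s$ with its pullback. Consequently $u^*\mathcal L$ and $w^*\mathcal L$ are isomorphic away from a finite set. They are reflexive, so they are isomorphic.

Comparing the loci where these two sheaves are not locally free gives
$$u^{-1}(\Sigma)=w^{-1}(\Sigma).$$
Since $\Sigma$ is finite and nonempty, $\deg u=\deg w$. ∎

*Proof of Theorem 1.1.* First let $G$ be almost simple. By Proposition 4.1, Theorem 3.1 and Proposition 7.1,
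$$\deg f=|c|^{d/2}=1.$$
The exceptional locus of a birational morphism to a normal $\mathbb Q$-factorial variety has pure codimension one [Deb, 1.40]. By Corollary 4.2(3), it is empty. So $f$ is an open immersion, and it is surjective by the Ax–Grothendieck theorem [Ax].

Now let $G$ be semisimple, with simple normal subgroups $G_1,\dots,G_s$. Let $X_i$ be the variety attached to the almost simple group $G/\prod_{j\ne i}G_j$. The natural map $X\to\prod X_i$ is finite and surjective.

By (4.1), $f^*\Omega_i$ is a combination, with nonzero coefficients, of the forms $\Omega_j$ for $j$ in some nonempty set $J_i$. Comparing generic ranks gives $\sum_{j\in J_i}\dim X_j=\dim X_i$. The sets $J_i$ cover $\{1,\dots,s\}$, because $f^*\Omega$ is generically nondegenerate. So they are disjoint, and hence are singletons.

After passing to an iterate, $f$ therefore rescales each $\Omega_i$. The regular functions killed by $\ker\Omega_i$ are exactly those coming from $X_i$. So $f$ induces a dominant endomorphism of each $X_i$, and these are automorphisms by the first case. It follows that $f$ is finite of degree one. Since $X$ is normal, $f$ is an automorphism. A morphism with an invertible iterate is invertible, so the theorem follows. ∎

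**Question 7.2.** Does Theorem 1.1 hold for the smooth twisted character varieties of $\mathrm{SL}_n$, where the product of commutators is a primitive $n$-th root of unity? Our proof that $|c|=1$ uses the singular locus, so it does not apply to them.
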